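\documentclass[prb,aps,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vk}{{\bf k}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vt}{{\bf t}}

\begin{document}

\title{Optimal Classification of Crystal Symmetries from Powder X-Ray Diffraction Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks can assign a space group to a powder X-ray diffraction (XRD) pattern, but they come without guarantees, and recent work places the limit of the method at the 99 extinction groups. Here we determine this limit in Wilson's model of randomly placed atoms. We construct a classifier that needs neither the unit cell nor the intensity scale and that may refuse to answer. For many atoms, its probability of a wrong answer stays below any prescribed level. For almost every cell it finds the correct one of 217 classes of space groups, except with probability of order $\exp[-cK/(\ln K)^{1/3}]$, where $K$ is the largest scattering vector. Neither the number of classes nor the worst-case order of the exponent can be improved. We extend the guarantees to finitely many atoms and to counting noise. For equally likely space groups, the best accuracy is $217/230=94.3\%$, compared with $43.0\%$ from extinctions, and dense networks can approach it. These results are theorems about the model; we report no test on experimental data.
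\end{abstract}

\maketitle

\section{Introduction}
Diffraction is our main source of knowledge about the arrangement of atoms in solids, and finding the space group is an early step in almost every structure determination. Many materials are available only as powders. All reflections with the same scattering angle then fall on a single line, and it is not obvious how much of the symmetry can still be recovered.

Machine learning treats this question as a classification problem. Following Park \emph{et al.}~\cite{Park}, Vecsei \emph{et al.}~\cite{Vecsei} trained a dense network that finds the space group of $54\%$ of a set of experimental patterns, and of $82\%$ if it may refuse half of them. Later studies enlarged the training sets and refined the architectures~\cite{Salgado,Schopmans,Andrejevic}. Most recently, it has been argued that the 99 extinction groups, defined by systematic absences, are the finest classes that a powder pattern can identify~\cite{Baggett,Friedman}. The standard Bayesian method for powders also ranks extinction symbols~\cite{Markvardsen}.

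For single crystals more is known. Wilson showed that symmetry shapes the statistics of the intensities~\cite{Wilson}, and Rogers used this to separate all space groups apart from enantiomorphs and two further pairs~\cite{Rogers,ITB}. His scheme requires the Laue class and the intensities of individual zones and rows. A powder pattern does not display the Laue class, and exact overlaps mix these reflections with others, even in a perfect instrument.

In this work, we prove that a single powder pattern nevertheless separates all 217 of Rogers' classes in Wilson's model. We give an explicit classifier whose option to refuse carries an error guarantee, and we determine the optimal rate at which failures become rare. In the worst case, the overlaps cost a factor $(\ln K)^{1/3}$ in the exponent. To our knowledge, neither the guarantee nor the rate was known. We do not claim a higher score on any experimental benchmark.

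Section~\ref{sec:xrd} fixes the crystallographic notation. Section~\ref{sec:alg} describes the classifier and Sec.~\ref{sec:data} the model for the data. Section~\ref{sec:res} presents the results, and the Appendix proves the main estimate.

\section{X-ray Diffraction and Crystal Symmetries}
\label{sec:xrd}
By a space group $G$ we mean a concrete group of motions $\vx\mapsto R\vx+\vt_R$, including its cell parameters. Let $L$ be its lattice of translations, $V$ the primitive cell volume, $\Lambda$ the reciprocal lattice and $P$ the point group. A reflection $\vk\in\Lambda$ appears at $q=|\vk|=2\sin\theta/\lambda$. We observe the range $0<q\le K$, with $K\ge2$ in a fixed unit.

For $R$ in the stabilizer $P_\vk=\{R\in P:R\vk=\vk\}$, put $\chi_R(\vk)=e^{2\pi i\vk\cdot\vt_R}$. We define
\begin{equation}
w(\vk)=\sum_{R\in P_\vk}\chi_R(\vk),\qquad
m(q)=\frac1{|P|}\sum_{|\vk|=q}w(\vk).
\label{eq:m}
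\end{equation}
Since $R\mapsto\chi_R(\vk)$ is a character of $P_\vk$, the weight $w(\vk)$ is zero for a systematic absence and $|P_\vk|$ otherwise. Each $\chi_R(\vk)$ is a twelfth root of unity, so
\begin{equation}
w(12\vk)=|P_\vk|,\qquad w(j\vk)=w(\vk)\ \text{ if }\gcd(j,6)=1.
\label{eq:mult}
\end{equation}
The number $m(q)$ is the trace of the projector onto $G$-invariant functions in the span of the waves $e^{2\pi i\vk\cdot\vx}$ with $|\vk|=q$. It is thus an integer, known in geometry as an eigenvalue multiplicity of the Laplacian on $\mathbb R^3/G$. The \emph{lines} of $G$ are the $q>0$ with $m(q)>0$. As $w=1$ outside finitely many planes,
\begin{equation}
\sum_{q\le K}m(q)=\frac{4\pi}{3}\nu K^3+O(K^2),\qquad \nu=\frac V{|P|}.
\label{eq:weyl}
\end{equation}

We divide the 230 space-group types into 217 \emph{classes} by merging 13 pairs: the eleven enantiomorphic pairs, $I222$ with $I2_12_12_1$, and $I23$ with $I2_13$. The class determines the point group and the crystal system.

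A cell is \emph{generic} if two vectors of $\Lambda$ have equal length only when they do so for every $P$-invariant metric. This holds for all cubic cells, and outside a set of measure zero in the other systems. The symmetry group $H$ of $\Lambda$ is then the holohedry of the lattice system.

Generic cells still have systematic overlaps. A square (hexagonal) net of unit spacing has $4g(j)$ [$6g(j)$] vectors of integer length $j$. Here $g(j)=\prod(2e_p+1)$, where $e_p$ is the exponent of $p$ in $j$ and $p$ runs over the primes congruent to 1 modulo 4 (modulo 3). We will need
\begin{equation}
\sum_{j\le K}\frac1{g(j)}\asymp\kappa(K),\qquad \kappa(K)=\frac K{(\ln K)^{1/3}},
\label{eq:wirsing}
\end{equation}
with or without the restriction $\gcd(j,6)=1$. This follows from Wirsing's theorem~\cite{Wirsing}: if a multiplicative function $0\le f\le1$ has a positive mean value on the primes, then $\sum_{j\le K}f(j)\asymp(K/\ln K)\prod_{p\le K}[1+f(p)/p]$. In our case $f(p)$ is $1/3$ on one residue class and 1 on the other, so Mertens' formula for progressions gives the product the order $(\ln K)^{2/3}$.

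\section{Classifier and Decision Algorithm}
\label{sec:alg}
The input consists of the line positions $q_1,\dots,q_n\le K$ and relative intensities $y_i>0$ with $\sum_iy_i=1$. We fix an indexing range $K_0\le K$ and call a group \emph{admissible} if its nonabsent reflections with $|\vk|\le K_0$ determine the metric, i.e., if the matrices $\vk\vk^{T}$ span the symmetric $3\times3$ matrices. By Eq.~\eqref{eq:mult}, every group is admissible for large $K_0$. Given a tolerance $0<\delta<1$, the algorithm has three steps.
\begin{enumerate}
\item List, up to congruence, all admissible groups whose lines in $(0,K]$ are exactly $q_1,\dots,q_n$. These \emph{candidates} need not be generic. Let $M$ be their number.
\item For each candidate, set $\mu_i=m(q_i)/2$ and evaluate the Dirichlet density
\begin{equation}
p_G(y)=\frac{\Gamma(\sum_i\mu_i)}{\prod_i\Gamma(\mu_i)}\prod_iy_i^{\mu_i-1}.
\label{eq:dir}
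\end{equation}
\item If some candidate $G$ satisfies $p_G(y)\ge(M/\delta)\,p_{G'}(y)$ for all candidates $G'$ in other classes, return the class of $G$. Otherwise refuse.
\end{enumerate}
Since $M/\delta>1$, at most one class can be returned.

The list is finite. Suppose that $n_0$ lines lie in $(0,K_0]$. The vectors $12\vk,24\vk,\dots$ give distinct lines, so every nonzero reciprocal vector of a candidate is longer than $K_0/[12(n_0+1)]$. Admissibility supplies three independent vectors of length at most $K_0$. In a Minkowski-reduced basis, all vectors with $|\vk|\le K_0$ therefore have bounded indices. The metric is fixed by assigning six such index triples to observed lines, which leaves finitely many lattices. Each carries finitely many space groups up to a shift of origin.

The list can only shrink as $K$ grows. Hence $M$ is bounded, and for large $K$ every candidate has the same lines as the true group on the whole axis $q>0$. Below, $c$ and $C$ denote positive constants that may depend on the true group, on $K_0$ and on the atomic species, but not on $K$, $\delta$ or the number of atoms.

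\section{Data Model}
\label{sec:data}
Following Wilson~\cite{Wilson}, we place $N\ge2$ atoms $\vx_j$ independently and uniformly in the cell and complete the crystal by applying $G$. There is a fixed number of species. Their form factors $f_j(q)$, including thermal motion, are positive and have bounded ratios. For an untextured powder, the line intensity after the usual geometric corrections is
\begin{equation}
I(q)=\sum_{|\vk|=q}\Big|\sum_{j=1}^N\sum_{R\in P}f_j(q)\,e^{2\pi i\vk\cdot(R\vx_j+\vt_R)}\Big|^2 .
\end{equation}
We put $Y_i=I(q_i)/[|P|^2\sum_jf_j(q_i)^2]$ and $y_i=Y_i/\sum_lY_l$. Computing $y$ requires the form factors and the proportions of the species, but not $N$, $|P|$ or the overall scale.

Let $\boldsymbol\phi_i$ be the vector formed by a real orthonormal basis of the $m(q_i)$ invariant functions belonging to $q_i$. The sum over $R$ is $|P|$ times the projector onto these functions, so Parseval's identity gives
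\begin{equation}
Y_i=|{\bf S}_i|^2,\qquad
{\bf S}_i=\frac{\sum_jf_j(q_i)\,\boldsymbol\phi_i(\vx_j)}{[\sum_jf_j(q_i)^2]^{1/2}}.
\label{eq:S}
\end{equation}
The components of all the $\boldsymbol\phi_i$ have mean zero and are jointly orthonormal. As $N\to\infty$, the ${\bf S}_i$ therefore tend in distribution to independent standard Gaussian vectors ${\bf Z}_i$. In this \emph{Wilson limit} the $Y_i$ are independent $\chi^2$ variables with $m(q_i)$ degrees of freedom, and $y$ has exactly the density~\eqref{eq:dir}. Such laws for sums and ratios of intensities are classical~\cite{ITB}.

\section{Results and Discussion}
\label{sec:res}

\subsection{Certainty and Classification Accuracy}
For two groups with the same lines in $(0,K]$, define the Bhattacharyya distance $J$ by $e^{-J}=\int\sqrt{p_Gp_{G'}}$. Equation~\eqref{eq:dir} gives
\begin{equation}
\begin{split}
J&=\tfrac12\Phi(\mu)+\tfrac12\Phi(\mu')-\Phi\big(\tfrac{\mu+\mu'}2\big),\\
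\Phi(\mu)&=\sum_i\ln\Gamma(\mu_i)-\ln\Gamma\Big(\sum_i\mu_i\Big).
\end{split}
\label{eq:J}
\end{equation}
For example, $P1$ and $P\bar1$ share an extinction group, but on a generic cell they have $m=2$ and $m=1$ on every line. Stirling's formula then gives $J\simeq0.040\,n$. The following estimate, proved in the Appendix, covers all cases.

\begin{lemma}
\label{lem:sep}
Let $G$ have a generic cell, and let $G'$ be any space group in another class with the same lines. Then $J\ge c\,\kappa(K)$ for large $K$.
\end{lemma}

\begin{theorem}
\label{thm:main}
Let the true group $G$ be admissible. In the Wilson limit, for every $K\ge K_0$,
\begin{equation}
\Pr(\text{wrong class})\le\delta.
\label{eq:wrong}
\end{equation}
If the cell is generic, then also
\begin{equation}
\Pr(\text{wrong class or refusal})\le C\delta^{-1/2}e^{-c\kappa(K)}.
\label{eq:fail}
\end{equation}
\end{theorem}

\begin{proof}
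The candidate list does not depend on the intensities, and it contains $G$. A wrong answer requires $p_{G'}/p_G\ge M/\delta$ for some candidate $G'$. This ratio has mean one, so Markov's inequality and a sum over $G'$ give Eq.~\eqref{eq:wrong}.

If the correct class is not returned, then $p_{G'}/p_G>\delta/M$ for some $G'$ in another class. Markov's inequality for the square root of the ratio gives
\begin{equation}
\Pr(\text{wrong class or refusal})\le\sqrt{M/\delta}\,\sum_{G'}e^{-J(G,G')},
\label{eq:explicit}
\end{equation}
summed over these candidates. For large $K$, Lemma~\ref{lem:sep} applies to each of the finitely many terms. Smaller $K$ are covered by enlarging $C$.
\end{proof}

Taking $\delta=e^{-c\kappa(K)}$ makes errors and refusals vanish together. The trade-off between accuracy and coverage found in Ref.~\cite{Vecsei} thus disappears in this model as the range grows.

\subsection{Limits for Any Classifier}
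\begin{theorem}
\label{thm:lower}
In the Wilson limit, the members of each of the 13 merged pairs give identically distributed patterns when their cells agree. For $P321$ and $P312$ on a common cell, the two failure probabilities of any classifier sum to at least $\frac12e^{-C\kappa(K)}$.
\end{theorem}

\begin{proof}
The members of a merged pair have the same $\Lambda$, $P$ and absences~\cite{ITA,Rabson}, and hence the same $m$.

The groups $P321$ and $P312$ have no absences, and their weights differ only along the twofold axes. Thus $m$ and $m'$ differ, by one, only at $q=ja^*$ and $q=\sqrt3ja^*$, where $a^*$ is the basal reciprocal spacing. Each of these lines contains at least $6g(j)$ reflections, so $m,m'\ge g(j)$. Since $(\ln\Gamma)''(x)\le3/x$ for $x\ge\frac12$, the line contributes at most $C/g(j)$ to Eq.~\eqref{eq:J}. The term $-\ln\Gamma(\sum_i\mu_i)$ is concave and can only decrease $J$. Equation~\eqref{eq:wirsing} now gives $J\le C\kappa(K)$. The two failure probabilities sum to at least $\int\min(p_G,p_{G'})$, which is at least $\frac12e^{-2J}$ by the Cauchy--Schwarz inequality.
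\end{proof}

The bound also matters for small cells. Take $a=5$~\AA, generic $c/a$, and the limit $2\theta=90^\circ$ at $\lambda=1.54$~\AA\ used in Ref.~\cite{Vecsei}. Only five lines distinguish the two groups, each with $\{m,m'\}=\{1,2\}$. Hence $J\le5\ln[\pi^{1/4}/\Gamma(\frac34)]<0.42$, and in the Wilson limit every classifier has a mean error above $10\%$ on this pair.

\subsection{Finitely Many Atoms and Counting Noise}
We now keep $N$ finite and give the classifier measured intensities $\hat Y_i>0$ at the correct positions. We assume that, up to a common scale,
\begin{equation}
\mathbb E\sum_i\Big(\sqrt{\hat Y_i}-\sqrt{Y_i}\Big)^2\le\eta^2 .
\end{equation}
For example, let the counts $n_i$ be Poisson with mean $T(Y_i+b_i)$, where $T\ge1$ is the exposure and $b_i$ is a known bounded background. Put $\hat Y_i=\max(n_i/T-b_i,1/T)$. Then $(\sqrt x-\sqrt{x'})^2\le|x-x'|$ and $\mathbb EY_i=m(q_i)$ give $\eta^2=O(K^3/\sqrt T)$.

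\begin{theorem}
\label{thm:finite}
The bounds \eqref{eq:wrong} and \eqref{eq:fail} remain valid after multiplying their right-hand sides by $e$ and adding $CK^4\xi^{2/3}$, where $\xi=\eta+K^3N^{-1/2}\ln N$.
\end{theorem}

\begin{proof}
We use Zhai's theorem~\cite{Zhai}. The normalized sum of $N$ independent, identically distributed, centered vectors in $\mathbb R^d$ of norm at most $\beta$ can be coupled to a Gaussian of the same covariance with root-mean-square distance at most $5\sqrt d\,\beta(1+\ln N)/\sqrt N$.

For the vector $(\boldsymbol\phi_1,\dots,\boldsymbol\phi_n)$, both $d$ and, by Bessel's inequality, $\beta^2$ are at most the number $O(K^3)$ of reflections. Apply the theorem to each species independently. The normalized sum of a species with $N_s$ atoms enters Eq.~\eqref{eq:S} with a coefficient at most $C\sqrt{N_s/N}$, and the squares of these coefficients add up to one. We obtain a coupling with $\mathbb E\sum_i(\hat Y_i^{1/2}-|{\bf Z}_i|)^2\le C\xi^2$.

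For any $\tau>0$, outside an event of probability $C(K^3\tau+\xi^2K^6/\tau^2)$, all lines satisfy $|{\bf Z}_i|\ge\tau$ and $|\hat Y_i^{1/2}-|{\bf Z}_i||\le c\tau/K^3$. Each $\ln y_i$ then differs from its Gaussian counterpart by at most $8c/K^3$. Any two candidates have $\sum_i|\mu_i-\mu_i'|=O(K^3)$, so for small $c$ every likelihood ratio changes by at most a factor $e$. Now repeat the proof of Theorem~\ref{thm:main} and choose $\tau=K\xi^{2/3}$.
\end{proof}

In particular, take a generic cell, $\eta=0$, fixed $\delta$ and $K=(\ln N)^2$. The lowest $O(\ln^6N)$ lines then give the correct class with probability at least $1-N^{-1/3+o(1)}$. This is far fewer data than there are atomic coordinates. The statement also holds at fixed density, since enlarging the cell while shrinking $K$ and $K_0$ in proportion leaves the bounds unchanged.

\subsection{Best Accuracy of a Dense Network}
Finally, we turn to networks that receive a binned profile with no list of peaks, as in Ref.~\cite{Vecsei}. Let the type $t$ occur with probability $\pi_t$. Let its free cell parameters have a probability density, the same for both members of a merged pair. The input is the fraction of the normalized intensity in each of a set of equal bins covering $(0,K]$. It may be disturbed by peak broadening, peak shifts, noise and residual background. Define
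\begin{equation}
\mathcal A=1-\sum_{13\text{ pairs }\{t,t'\}}\min(\pi_t,\pi_{t'}).
\end{equation}

\begin{theorem}
\label{thm:net}
For every $\epsilon>0$ there are a range $K$, a bin width and a dense ReLU network with 230 outputs whose accuracy exceeds $\mathcal A-\epsilon$ for all sufficiently large $N$ and sufficiently small disturbances. In the Wilson limit no classifier exceeds $\mathcal A$. For crystal systems the same holds with $\mathcal A$ replaced by one.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:lower}. For the lower bound put $\epsilon'=\epsilon/5$, and choose $K_0$ so that $G$ is admissible with probability above $1-\epsilon'$. The cell is almost surely generic. By Theorem~\ref{thm:main} and dominated convergence, returning the more probable member of the predicted class has accuracy above $\mathcal A-2\epsilon'$ in the Wilson limit, for some $K$.

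Repeated halving of the bins gives increasing $\sigma$-algebras that together determine the list of lines and intensities. By martingale convergence of the posterior, some finite binning admits a rule with accuracy above $\mathcal A-3\epsilon'$. Its one-hot output can be approximated in $L^1$ by a continuous function, and this function uniformly on the simplex of inputs by a ReLU network~\cite{Leshno}. The correct output is then strictly the largest with probability above $\mathcal A-4\epsilon'$.

This is an open condition on the input. Almost surely no line lies on a bin edge. The label and the actual input therefore converge jointly in distribution to the ideal ones as $N\to\infty$ and the disturbances vanish, and the accuracy eventually exceeds $\mathcal A-\epsilon$. For crystal systems, note that each class lies within one system.
\end{proof}

Table~\ref{tab:acc} shows the result for equally likely types. The theorem asserts that such a network exists; it does not bound its size or training time.

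\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Information used & Classes & Accuracy\\ \hline
Extinction group~\cite{Baggett,Friedman} & 99 & $43.0\%$\\ \hline
Full powder pattern (this work) & 217 & $94.3\%$\\ \hline
\end{tabular}
\caption{Best possible accuracy for 230 equally likely space groups in the Wilson limit, as the range and resolution increase.}
\label{tab:acc}
\end{table}

\section{Conclusion}
We have determined how much symmetry a powder pattern reveals in Wilson's model. For generic cells, 217 classes can be separated, as many as by single-crystal intensity statistics. An explicit classifier attains this limit with a prescribed error probability and the optimal worst-case order of the exponent.

Genericity cannot simply be dropped from Eq.~\eqref{eq:fail}. On a tetragonal lattice with $c=2a$, the groups $P4_1$ and $P2_12_12_1$ have the same multiplicities~\cite{Doyle}. The error bound~\eqref{eq:wrong} still holds there.

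The model leaves out texture, impurity phases, correlated atoms and special positions, and it assumes that the lowest lines are visible. These effects are important for minerals, and the performance on measured patterns remains to be tested. The results do show that merging training labels into extinction groups can discard information that the intensities contain.

\section*{Appendix: Separation of Space Groups}
We prove Lemma~\ref{lem:sep}. Primed quantities belong to $G'$.

\subsection*{1. Reduction to a weighted variance}
Put $d_i=\mu_i'-\mu_i$, $\alpha_i=\mu_i+ud_i$ and $F(u)=\Phi(\alpha)$. The function $F$ is convex, being the logarithm of a partition function, and
\begin{equation}
J=\frac12\int_0^1\min(u,1-u)F''(u)\,du.
\end{equation}
It suffices to bound $F''$ below uniformly for $\frac14\le u\le\frac34$. There $\alpha_i\ge\frac12$ and $|d_i|\le4\alpha_i$. Define $A=\sum_i\alpha_i\asymp K^3$, $r=\sum_id_i/A$ and
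\begin{equation}
B=\sum_i\frac{(d_i-r\alpha_i)^2}{\alpha_i}=\sum_i\frac{d_i^2}{\alpha_i}-r^2A.
\label{eq:B}
\end{equation}
The bounds $x^{-1}+\frac12x^{-2}\le(\ln\Gamma)''(x)\le x^{-1}+x^{-2}$ give $F''\ge B+\frac12\sum_i(d_i/\alpha_i)^2-r^2$. Since $|r|\le4$ and $\alpha_i(z-r)^2+z^2/2\ge r^2/4$ for all real $z$,
\begin{equation}
F''\ge\max(B,\,nr^2/4)-16.
\label{eq:F}
\end{equation}

\subsection*{2. Different lattices or point-group orders}
Equation~\eqref{eq:mult} implies $n\ge cK$. If $\nu\ne\nu'$, then $|r|$ is bounded below by Eq.~\eqref{eq:weyl}, and Eq.~\eqref{eq:F} gives $J\ge cK$. From now on let $\nu=\nu'$, so that $r=O(1/K)$.

Schiemann proved that a three-dimensional lattice is determined up to congruence by the numbers $N_L(\ell)$ of its vectors of each length $\ell$~\cite{Schiemann}. We combine this with Poisson summation, as is done for flat manifolds in Ref.~\cite{Rossetti}. Suppose that $L$ and $L'$ are not congruent, and choose $\ell>0$ with $N_L(\ell)\ne N_{L'}(\ell)$. Let $\zeta\ge0$ be a nonzero smooth function supported in $(\frac12,1)$, and put $\psi(q)=\zeta(q/K)\sin2\pi\ell q$. The three-dimensional Fourier transform of $\psi(|\vk|)$ is
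\begin{equation}
\hat\psi(\rho)=\frac{K^2}\rho\big[b(K(\rho-\ell))-b(K(\rho+\ell))\big].
\end{equation}
Here $b(x)=\int s\zeta(s)\cos(2\pi xs)\,ds$ is an even Schwartz function with $b(0)>0$. Away from $\rho=\ell$, including at $\rho=0$, the transform decays faster than any power of $K(1+\rho)$.

Insert Eq.~\eqref{eq:m} into $\sum_qm(q)\psi(q)$ and treat each $R$ separately. The identity gives $\nu\sum_{{\bf v}\in L}\hat\psi(|{\bf v}|)$. A nontrivial rotation fixes only a row and gives $O(K)$. For a mirror, Poisson summation in its plane gives a sum, over a shifted net, of terms proportional to
\begin{equation}
2\pi\!\int q\psi(q)J_0(2\pi\rho q)\,dq=\int\hat\psi\big(\sqrt{\rho^2+z^2}\big)\,dz.
\end{equation}
By the right-hand form, the points with $\rho>\ell+1$ contribute $O(1)$ in total. By the left-hand form, $\rho=0$ contributes $O(1)$, and each of the finitely many other points contributes $O(K^{3/2})$, because the Bessel function obeys $|J_0(x)|\le x^{-1/2}$. Other operations fix no nonzero vector. Thus
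\begin{equation}
\sum_qm(q)\psi(q)=\frac{\nu b(0)}\ell N_L(\ell)K^2+O(K^{3/2}),
\end{equation}
and likewise for $G'$. It follows that $|\sum_i(d_i-r\alpha_i)\psi(q_i)|\ge cK^2$. The Cauchy--Schwarz inequality gives $B\ge cK^4/A\ge c'K$.

\subsection*{3. A common lattice}
It remains to treat $L=L'$ and $|P|=|P'|$. Both point groups lie in the holohedry $H$. The group $P$ is normal in $H$, since it contains the commutator subgroup, which is $1$, $2$, $3$ or $23$. We use three facts from the tabulated reflection conditions~\cite{ITA}.
\begin{enumerate}
\item[(T1)] The lattice, the point group with its orientation, and the absences determine the class (see also Ref.~\cite{Rabson}).
\item[(T2)] The absences are invariant under the holohedry of the lattice system, except in $Pa\bar3$.
\item[(T3)] Cubic groups in different classes that share their lattice, point group and zonal conditions lie in one of the sets $\{P23,P2_13\}$, $\{P432,P4_232,P4_132,P4_332\}$, $\{F432,F4_132\}$ and $\{I432,I4_132\}$.
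\end{enumerate}
Let $\bar w$ be the average of $w$ over $H$, and put $D=\bar w'-\bar w$. Then
\begin{equation}
d_i=\frac1{2|P|}\sum_{|\vk|=q_i}D(\vk).
\label{eq:D}
\end{equation}
Only \emph{special} vectors, those on a mirror plane or rotation axis of $H$, can contribute. We claim that $D(\vk)\ne0$ for some $\vk\ne0$.

Suppose not. By Eq.~\eqref{eq:mult}, $|P_\vk|$ and $|P'_\vk|$ have equal averages on every $H$-orbit, and $|P_\vk|$ is constant on the orbit by normality. For $\vk$ on a single mirror and no axis, this constant is 1 or 2, an extreme possible value. Hence $P$ and $P'$ contain the same mirrors.

Now take $\vk$ on an axis and subtract the mirrors. The rotation groups about $H$-equivalent axes then have the same average order in $P$ and $P'$. This forces equality on an axis that is equivalent to no other. By the argument of extreme values, it also does so on axes of order 2 or 3 in $H$. Only the cubic fourfold axes remain. These are permuted by the threefold rotations, which both groups are now known to contain, so the orders agree there too.

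Thus $P$ and $P'$ have the same rotations, mirrors and order. A point group is generated by its rotations and mirrors unless it is $\bar1$, $\bar3$ or $\bar4$, and each of these three is fixed by its rotation subgroup. Hence $P=P'$. The groups $Pm\bar3$, $Pn\bar3$ and $Pa\bar3$ are distinguished by $\bar w(012)=2,0,1$. In all other cases (T2) gives $w=\bar w=\bar w'=w'$, and (T1) applies. Either way $G$ and $G'$ lie in the same class, a contradiction.

We must still show that the difference survives the sum in Eq.~\eqref{eq:D} on sufficiently many lines. For a mirror $R\in H$, let $\Lambda_R$ be the net of reciprocal vectors in its plane. The phase $\chi_R$ is a character of $\Lambda_R$ with values $\pm1$. The contribution of this mirror to $D(\vk)$ therefore depends only on $\vk$ modulo $2\Lambda_R$, and it is invariant under the elements of $H$ that preserve the plane.

\subsection*{4. Noncubic lattices}
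We first find $\vk$ such that $|d_i|\ge c$ at $q_i=j|\vk|$ for all $j$ coprime to 6. Start from any $\vk$ with $D(\vk)\ne0$, so that $D(j\vk)=D(\vk)$ by Eq.~\eqref{eq:mult}. For a generic triclinic, monoclinic or orthorhombic cell, each line is a single $H$-orbit, and no cancellation can occur.

For the other noncubic cells, genericity means that a line fixes the axial index $|l|$ and the norm of the basal component $z$. We regard $z$ as a Gaussian integer in the tetragonal case and as an Eisenstein integer otherwise. Call a vector \emph{vertical} if it lies in a vertical mirror plane of $4/mmm$ or $6/mmm$, respectively. Its basal norm is then a square or twice (three times) a square, and the vertical vectors of a line are equivalent under that group.

If $H=\bar3m$, all special vectors are vertical. Those of a given line form one $H$-orbit if $z=0$ or $l=0$. Otherwise each lies on a single mirror, whose only possible phases are $1$ and $(-1)^l$. In both cases $D$ is constant on them.

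If $H=4/mmm$ or $6/mmm$, the vertical vectors of a line form one $H$-orbit, and only the basal mirror $R$ could cause a cancellation. If its contribution to $D$ vanishes identically, we are done. Otherwise choose $\vk\in\Lambda_R$ where this contribution is nonzero. We may assume that its norm is neither a square nor twice (three times) a square. Indeed, multiplying $z$ by $1+2i$, of norm 5, or by $3+2e^{2\pi i/3}$, of norm 7, preserves $\vk$ modulo $2\Lambda_R$. The line of $j\vk$ now contains no vertical vector. In a square or hexagonal net, the length of a vector determines its residue modulo $2\Lambda_R$ up to symmetry. Hence $D$ equals $D(\vk)\ne0$ throughout this line.

By unique factorization of the Gaussian and Eisenstein integers, the line of $j\vk$ contains at most $Cg(j)$ vectors. Thus $\alpha_i\le Cg(j)\le Cj$ on that line, a bound that is trivial in the systems of lower symmetry. We keep only these lines in Eq.~\eqref{eq:B} and use $(x-x')^2\ge x^2/2-x'^2$. Summing over $j\le K/|\vk|$ coprime to 6,
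\begin{equation}
B\ge\sum_j\Big[\frac c{g(j)}-Cr^2j\Big]\ge c'\kappa(K)-O(1),
\end{equation}
by Eq.~\eqref{eq:wirsing} and $r=O(1/K)$.

\subsection*{5. Cubic lattices}
We label the lines by $Q=h^2+k^2+l^2$ in conventional indices. Suppose first that $D$ vanishes on all vectors that lie on exactly one mirror. As above, $P$ and $P'$ then have the same mirrors. The subgroups of $m\bar3m$ of order 12, 24 or 48 are $23$, $\bar3m$, $m\bar3$, $432$, $\bar43m$ and $m\bar3m$, and their orders and mirrors distinguish them. Hence $P=P'$. By (T2), with $Pa\bar3$ again recognized from $\bar w(012)$, the zonal conditions agree and (T3) applies. Within each of its sets, different classes differ in the presence of $100$ or $200$. No other reflections overlap with these, so $G$ and $G'$ would have different lines, contrary to assumption.

Thus $D(\vk_0)\ne0$ for some $\vk_0$ on exactly one mirror $R$. Let $Q_0$ be its label. In a basis of $\Lambda_R$, the form $Q$ is
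\begin{equation*}
\begin{array}{c|ccc}
 & P & I & F\\ \hline
0kl & x^2+y^2 & 2(x^2+y^2) & 4(x^2+y^2)\\
hhl & x^2+2y^2 & 2(x^2+2y^2) & 3x^2+2xy+3y^2
\end{array}
\end{equation*}
for the three centerings. In each case $Q$ modulo 16 determines the parities of $(x,y)$, up to an exchange realized by $H$. For the first five forms, remove the prefactor and reduce modulo 4. For the last, $Q$ is odd for mixed parities, is $0$ or $12$ modulo 16 for two even entries, and is $4$ or $8$ for two odd entries.

Select the lines with $Q\equiv Q_0\pmod{16}$ and
\begin{equation}
\begin{aligned}
Q&\equiv5\pmod{25}&&\text{if $R$ is of type }0kl,\\
Q&\equiv6\pmod{9}&&\text{if $R$ is of type }hhl.
\end{aligned}
\end{equation}
In the first case $Q$ is not of the form $x^2+2y^2$. In the second it is neither $x^2+y^2$ nor $3x^2$. Every special vector of a selected line therefore lies on exactly one mirror, equivalent to $R$, and has $D=D(\vk_0)$. The Chinese remainder theorem supplies at least $cK^2$ such vectors: take indices in the plane congruent to those of $\vk_0$ modulo 16, and to $012$ modulo 25 or $112$ modulo 9, respectively. Hence $\sum_i|d_i|\ge cK^2$, and the Cauchy--Schwarz inequality gives $\sum_id_i^2/\alpha_i\ge cK$.

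Finally, the lines with $Q\equiv14\pmod{49}$ contain no special vectors, because $x^2+y^2$ and $x^2+2y^2$ are divisible by 7 only if they are divisible by 49. They do contain at least $cK^3$ reflections, for instance those with even indices congruent to $123$ modulo 49. On these lines $d_i=0$, so $B\ge cr^2A$. Equation~\eqref{eq:B} now gives $\sum_id_i^2/\alpha_i\le CB$, and therefore $B\ge cK$.

In every case Eq.~\eqref{eq:F} yields $J\ge c\,\kappa(K)$ for large $K$. This proves Lemma~\ref{lem:sep}.\qed

\end{document}
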